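\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problemH}{Problem H}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\Red}{\operatorname{Red}}

\begin{document}

\title{Density of reducible operators in type $\mathrm{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halmos' eighth problem, posed in a factor $\M$, asks whether every operator
in $\M$ is a norm limit of operators that are reducible in $\M$. For factors
with separable predual, the case left open is that of type $\mathrm{II}_1$
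factors with property $\Gamma$, including the hyperfinite one.

We show that property $\Gamma$ does not suffice: there is a group factor with
property $\Gamma$ in which the reducible operators are nowhere dense. On the
other hand, the answer is affirmative in the hyperfinite factor and in every
McDuff factor. In fact, $\M$ is McDuff if and only if the operators commuting
with a type $\mathrm{II}_1$ subfactor are norm dense, and if and only if $\M$
is separably $\Z$-stable as a $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\M$ is a type $\mathrm{II}_1$ factor with separable predual,
$\tau$ is its tracial state, and $\|T\|_2=\tau(T^*T)^{1/2}$. Topological terms
refer to the operator norm unless we say otherwise. An operator $T\in\M$ is
\emph{reducible} if it commutes with a projection of $\M$ other than $0$ and
$I$, and \emph{irreducible} if it does not. We write $\Red(\M)$ for the set of
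reducible operators and $\R$ for the hyperfinite type $\mathrm{II}_1$ factor.
Our subject is the following form of the eighth problem of Halmos \cite{Hal70}.

\begin{problemH}
Is $\Red(\M)$ dense in $\M$? In particular, is this so when $\M=\R$, or
whenever $\M$ has property $\Gamma$?
\end{problemH}

We first review what is known, and then explain why central sequences do not
answer the question directly.

\subsection{Approximation by reducible operators}

Paul Halmos \cite{Hal68} showed that the irreducible operators are dense in
$\mathcal B(\mathcal H)$, and asked the same question about the reducible
ones. Dan Voiculescu \cite{Voi76} answered it affirmatively with his
noncommutative Weyl--von Neumann theorem. Don Hadwin, Minghui Ma and Junhao
Shen \cite{HMS} extended the affirmative answer to properly infinite factors
with separable predual. In a matrix algebra, by contrast, the reducible
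operators form a closed nowhere dense set.

For type $\mathrm{II}_1$ factors, Junhao Shen and Rui Shi \cite{SS} proved
that $\Red(\M)$ is nowhere dense when $\M$ does not have property $\Gamma$. In
the presence of property $\Gamma$, the results known to us concern special
operators. Junsheng Fang, Chunlan Jiang, Minghui Ma and Rui Shi \cite{FJMS}
recently showed that every operator in the subalgebra $C^*(u,W^*(v))$ of $\R$,
built from a pair of unitary generators, is a limit of reducible operators.
Uniqueness theorems for embeddings, such as that of Shanshan Hua and Stuart
White \cite{HW}, bear on operators in $\R$ that lie in a nuclear
$C^*$-subalgebra satisfying the universal coefficient theorem. A general
operator in $\R$ does not even generate an exact $C^*$-algebra.

\subsection{Central sequences in two norms}

Property $\Gamma$ provides projections $P$ of trace $1/2$ for which
$\|[P,T]\|_2$ is small. Such a commutator is small in the operator norm off a
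projection of small trace. Problem H requires it to be small on that
projection as well.

Matui and Sato \cite{MS} and Kirchberg and R{\o}rdam \cite{KR} showed how to
lift $\|\cdot\|_2$-central sequences to norm-central ones. Their lifting turns
a projection into a positive contraction, and a unital matrix algebra into a
cone over it, so it does not produce reducing projections. The same difficulty
lies behind the question, recorded by Schafhauser, Tikuisis and White
\cite{STW}, of which type $\mathrm{II}_1$ factors are \emph{separably
$\Z$-stable}. This means that every separable $C^*$-subalgebra lies in a
separable $C^*$-subalgebra $\mathcal C$ with
$\mathcal C\cong\mathcal C\otimes\Z$, where $\Z$ is the Jiang--Su algebra.

\subsection{Main theorems and an outline of the proofs}

Let $\mathbb F_3$ be the free group on $a,b,c$. Let it act on
$\bigoplus_{\mathbb Z}\mathbb Z/2\mathbb Z$ so that $a$ and $b$ act trivially
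and $c$ acts by the shift. Put
\begin{equation}\label{eq:G}
 G=\Big(\bigoplus_{\mathbb Z}\mathbb Z/2\mathbb Z\Big)\rtimes\mathbb F_3 .
\end{equation}

\begin{theorem}\label{thm:gamma}
The group von Neumann algebra $\mathcal L(G)$ is a type $\mathrm{II}_1$ factor
with property $\Gamma$, and $\Red(\mathcal L(G))$ is nowhere dense in
$\mathcal L(G)$.
\end{theorem}

Recall that $\M$ is \emph{McDuff} if $\M\cong\M\,\overline\otimes\,\R$. A
\emph{Pauli pair} is a pair $(X,Y)$ of self-adjoint unitaries with $XY=-YX$.
Such a pair generates a unital copy of $\mathbb M_2(\mathbb C)$.

\begin{theorem}\label{thm:mcduff}
The following conditions on $\M$ are equivalent.
\begin{enumerate}
\item $\M$ is McDuff.
\item For every finite set $\mathcal F\subseteq\M$ and $\varepsilon>0$, there
is a Pauli pair $(X,Y)$ in $\M$ with $\|[X,T]\|<\varepsilon$ and
$\|[Y,T]\|<\varepsilon$ for all $T\in\mathcal F$.
\item The operators that commute with some unital type $\mathrm{II}_1$
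subfactor of $\M$ are dense in $\M$.
\item $\M$ is separably $\Z$-stable.
\end{enumerate}
In particular, $\Red(\M)$ is dense in $\M$ for $\M=\R$ and for every McDuff
factor $\M$.
\end{theorem}

The strategy for Theorem \ref{thm:gamma} comes from the work of Fang, Jiang,
Ma, Shen, Shi and Wang \cite{FJMSSW} on trace-class perturbations in
$\mathcal B(\mathcal H)$. They perturb the real part of an operator so that a
chosen projection lies in the generated algebra, and they make the
corresponding corner irreducible. They then pass irreducibility to the rest of
the space through an injective off-diagonal entry of the imaginary part; see
\cite[Lemma 2.3 and Proposition 2.14]{FJMSSW}. We carry this out inside the
generated $C^*$-algebra. It then transmits a form of irreducibility that
survives all further small perturbations.

The proofs have four steps.

\textbf{Step 1.} Call a finite set \emph{rigid} if no nontrivial projection
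almost commutes with it in norm. By the coupling just described, $\Red(\M)$ is
nowhere dense as soon as arbitrarily small corners of $\M$ contain rigid sets
of bounded size (Proposition \ref{prop:coupling}).

\textbf{Step 2.} We obtain rigid sets from a spectral gap relative to a
diffuse abelian subalgebra $\A$. The gap attaches to each almost commuting
projection a projection of $\A$, and an ergodic normalizer of $\A$ forces the
latter to be trivial (Lemma \ref{lem:rigid}). This is compatible with property
$\Gamma$, because an ergodic transformation has sets that are almost invariant
in measure.

\textbf{Step 3.} In a McDuff factor, we join Pauli pairs that are more and
more central in $\|\cdot\|_2$ by a sequence that moves slowly in norm (Lemma
\ref{lem:slow}).

\textbf{Step 4.} We construct a partition of the identity for which the
relevant operators are tridiagonal, and whose $m$-th piece avoids the large
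part of the $m$-th commutator. Using the $m$-th pair on the $m$-th piece gives
a pair that is almost central in norm (Proposition \ref{prop:glue}).

The use of spectral gap in Step 2 follows \cite{SS}, where the gap is relative
to the scalars. Steps 3 and 4 combine Berg's gradual exchange technique
\cite{Berg} with a concrete form of the quasicentral approximate units used in
\cite{KR}.

Section \ref{sec:prelim} collects the tools. Steps 1 and 2 occupy Section
\ref{sec:rigid}, and Steps 3 and 4 occupy Section \ref{sec:glue}. The two
theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Known results on central sequences}

A bounded sequence $(X_n)$ in $\M$ is \emph{central} if $\|[X_n,T]\|_2\to0$
for every $T\in\M$. It is enough to check this for $T$ in a self-adjoint
generating set. The factor has \emph{property $\Gamma$} if it contains a
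central sequence of projections of trace $1/2$.

The following results are needed only for the equivalences in Theorem
\ref{thm:mcduff}. Neither Theorem \ref{thm:gamma} nor the density of
$\Red(\M)$ in McDuff factors depends on them.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{\cite{McD}} If $\M$ has central sequences $(X_n)$ and
$(Y_n)$ such that $\|[X_n,Y_n]\|_2\not\to0$, then $\M$ is McDuff.
\item[(b)] \textup{\cite{SS}} If $\M$ does not have property $\Gamma$, then
$\Red(\M)$ is nowhere dense.
\item[(c)] \textup{\cite{GP}} If $\M$ has property $\Gamma$, then it is
generated as a von Neumann algebra by one operator.
\item[(d)] \textup{\cite{TW}} Let $\mathcal C$ be a separable unital
$C^*$-algebra. If there are unital embeddings
$\varphi_n\colon\mathbb M_{2^\infty}\to\mathcal C$ with
$\|[\varphi_n(x),T]\|\to0$ for all $x\in\mathbb M_{2^\infty}$ and
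$T\in\mathcal C$, then $\mathcal C\cong\mathcal C\otimes\mathbb M_{2^\infty}$.
\item[(e)] \textup{\cite{JS}} The algebra $\Z$ is unital, simple and
noncommutative, and has a unique tracial state. Moreover,
$\Z\cong\Z^{\otimes\infty}$ and
$\mathbb M_{2^\infty}\cong\mathbb M_{2^\infty}\otimes\Z$.
\end{enumerate}
\end{theorem}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:band}
Let $(D_m)_{m\geqslant0}$ be mutually orthogonal projections in $\M$, and put
$D_m=0$ for $m<0$. Let $J\subseteq\mathbb Z$ be finite. Suppose that
$R_m\in\M$ satisfy
\[
 \|R_m\|\leqslant\rho\quad\text{and}\quad R_m=\sum_{j\in J}D_{m+j}R_mD_m
 \qquad(m\geqslant0).
\]
Then $\sum_mR_m$ converges in the strong-$*$ topology, and its norm is at most
$|J|\rho$.
\end{lemma}

\begin{proof}
For fixed $j$, the operators $D_{m+j}R_mD_m$ have mutually orthogonal initial
spaces and mutually orthogonal ranges. Their sum therefore converges and has
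norm at most $\rho$. Now add over $j\in J$.
\end{proof}

\begin{lemma}\label{lem:round}
There are absolute constants $\eta_0,C_0>0$ with the following property. Let
$X,Y$ be elements of norm at most $3$ in a unital $C^*$-algebra, and suppose
that
\[
 X-X^*,\quad Y-Y^*,\quad X^2-I,\quad Y^2-I,\quad XY+YX
\]
all have norm at most $\eta\leqslant\eta_0$. Then the algebra contains a Pauli
pair $(X',Y')$ with $\|X-X'\|\leqslant C_0\eta$ and
$\|Y-Y'\|\leqslant C_0\eta$.
\end{lemma}

\begin{proof}
All implied constants are absolute. Since $(\operatorname{Re}X)^2=I+O(\eta)$,
the self-adjoint unitary $X'=\operatorname{sgn}(\operatorname{Re}X)$ is
defined for small $\eta$, and $X'=X+O(\eta)$. The self-adjoint element
\[
 Y_1=\tfrac12\big(\operatorname{Re}Y-X'(\operatorname{Re}Y)X'\big)
\]
anticommutes with $X'$ and equals $Y+O(\eta)$. Hence $Y_1^2=I+O(\eta)$, and
$Y'=\operatorname{sgn}(Y_1)=Y+O(\eta)$. As the sign function is odd, $Y'$
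anticommutes with $X'$.
\end{proof}

\section{Irreducibility that is stable under perturbation}\label{sec:rigid}

A finite subset $\mathcal F$ of a factor is \emph{rigid} if there is
$\delta>0$ such that $0$ and the identity are the only projections $P$ of that
factor with $\|[P,T]\|\leqslant\delta$ for all $T\in\mathcal F$. If $\{T\}$ is
rigid with constant $\delta$, then every operator within $\delta/2$ of $T$ is
irreducible.

\subsection{Coupling a rigid corner to the whole factor}

\begin{proposition}\label{prop:coupling}
Let $k\geqslant1$. Suppose that there are nonzero projections $F\in\M$ of
arbitrarily small trace such that $F\M F$ contains a rigid set of at most $k$
self-adjoint contractions. Then the operators $T'$ for which $\{T'\}$ is rigid
are dense in $\M$. Consequently, $\Red(\M)$ is nowhere dense.
\end{proposition}

\begin{proof}
Let $T=A+iB$ with $A,B$ self-adjoint, and let $\varepsilon>0$. Choose a
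self-adjoint $A_0\in\M$ with finite spectrum and $\|A-A_0\|<\varepsilon$.
Choose $F$ as in the hypothesis with $t=\tau(F)$ so small that some
eigenprojection of $A_0$ has trace at least $kt$.

Subdivide the eigenprojections of $A_0$ into nonzero projections
$F_1,\dots,F_N$ with sum $I$, so that $\tau(F_l)=t$ for $l\leqslant k$ and
$\tau(F_l)\leqslant t$ for all $l$. Write $A_0=\sum_l\alpha_lF_l$. Since $F_1$
is equivalent to $F$, the factor $F_1\M F_1$ contains self-adjoint
contractions $H_1,\dots,H_k$, possibly with repetitions, that form a rigid
set.

We perturb the imaginary part first. For $l\geqslant2$ put $B_l=F_1BF_l$.
Because $\tau(F_l)\leqslant\tau(F_1)$, the polar part of $B_l$ extends to a
partial isometry $W_l\in\M$ with
\[
 B_l=W_l|B_l|,\qquad W_l^*W_l=F_l,\qquad W_lW_l^*\leqslant F_1 .
\]
Set $W_1=F_1$. Comparing traces gives $W_lW_l^*=F_1$ for $l\leqslant k$. With
$\theta=\varepsilon/(2N)$, define
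\[
 B'=B+\theta\sum_{l=2}^N(W_l+W_l^*).
\]
Then $\|B'-B\|<\varepsilon$ and
\begin{equation}\label{eq:entry}
 F_1B'F_l=W_l(|B_l|+\theta F_l)\qquad(2\leqslant l\leqslant N).
\end{equation}

Next choose distinct real numbers $\beta_l$ with
$|\beta_l-\alpha_l|<\varepsilon$. Choose $0<\gamma<\varepsilon$ so that the
intervals $[\beta_l-\gamma,\beta_l+\gamma]$ are disjoint, and define
\[
 A'=\sum_{l=1}^N\beta_lF_l+\gamma\sum_{l=1}^kW_l^*H_lW_l,\qquad T'=A'+iB'.
\]
Then $\|T'-T\|<4\varepsilon$.

Let $\mathcal C$ be the unital $C^*$-algebra generated by $T'$. The operator
$A'$ is block diagonal, and its $l$-th block has spectrum in the $l$-th
interval. Thus every $F_l$ lies in $\mathcal C$, and so does $W_l^*H_lW_l$ for
$l\leqslant k$. By \eqref{eq:entry},
\[
 W_l=F_1B'F_l\,\big(|F_1B'F_l|+I-F_l\big)^{-1}\in\mathcal C
 \qquad(l\geqslant2).
\]
It follows that $H_1,\dots,H_k\in\mathcal C$.

Suppose that $\{T'\}$ is not rigid. Then there are projections $P_n\neq0,I$ in
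$\M$ with $\|[P_n,T']\|\to0$. As the $P_n$ are self-adjoint,
$\|[P_n,S]\|\to0$ for every $S\in\mathcal C$. Taking $S=F_1$, we find
projections $Q_n\in F_1\M F_1$ with $\|P_nF_1-Q_n\|\to0$. Taking $S=H_l$, we
get $\|[Q_n,H_l]\|\to0$. By rigidity, $Q_n\in\{0,F_1\}$ for large $n$.

After replacing some of the $P_n$ by $I-P_n$, we have $\|P_nF_1\|\to0$. Since
$I=\sum_lW_l^*F_1W_l$,
\[
 \|P_n\|\leqslant\sum_{l=1}^N\big(\|[P_n,W_l^*]\|+\|P_nF_1\|\big)
 \longrightarrow0 .
\]
This contradicts $P_n\neq0$. So $\{T'\}$ is rigid, and a neighbourhood of $T'$
is disjoint from $\Red(\M)$.
\end{proof}

\subsection{Rigid sets from abelian subalgebras}

For a von Neumann subalgebra $\A\subseteq\M$, let $\mathbb E_\A$ be the
trace-preserving conditional expectation onto $\A$. We consider an abelian von
Neumann subalgebra $\A$, unitaries $V_1,\dots,V_n,U\in\M$ and a constant
$\kappa\geqslant1$ subject to two conditions.
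\begin{enumerate}
\item[(G)] Each $V_j$ commutes with $\A$, and
\[
 \|T-\mathbb E_\A(T)\|_2\leqslant\kappa\max_j\|[T,V_j]\|_2\qquad(T\in\M).
\]
\item[(E)] $U\A U^*=\A$, and the only elements of $\A$ that commute with $U$
are the scalars.
\end{enumerate}

\begin{lemma}\label{lem:rigid}
If \textup{(G)} and \textup{(E)} hold, then $\{V_1,\dots,V_n,U\}$ is rigid
with constant $\delta=1/(4\kappa)$.
\end{lemma}

\begin{proof}
Let $P$ be a projection whose commutators with $V_1,\dots,V_n,U$ have norm at
most $\delta$. Put $f=\mathbb E_\A(P)$, so that $0\leqslant f\leqslant I$ and
$\mathbb E_\A((P-f)^2)=f-f^2$.

Let $Z\in\A$ be a projection. Since $[PZ,V_j]=[P,V_j]Z$, condition (G) applied
to $PZ$ gives
\[
 \tau\big((f-f^2)Z\big)=\|(P-f)Z\|_2^2\leqslant\kappa^2\delta^2\tau(Z)
 =\tfrac1{16}\tau(Z).
\]
As $Z$ is arbitrary, $\|f-f^2\|\leqslant1/16$. Hence the projection
$Q=\chi_{(1/2,1]}(f)\in\A$ satisfies $\|f-Q\|\leqslant1/8$.

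Since $U$ normalizes $\A$, we have $UfU^*=\mathbb E_\A(UPU^*)$. Therefore
$\|UfU^*-f\|\leqslant\delta\leqslant1/4$, and $\|UQU^*-Q\|\leqslant1/2$.
Commuting projections at distance less than $1$ are equal. So $UQU^*=Q$, and
$Q\in\{0,I\}$ by (E). Replacing $P$ by $I-P$ if necessary, we may assume that
$Q=0$. Then $f\leqslant1/8$, and
\[
 \|P-f\|_2^2=\tau(f-f^2)\geqslant\tfrac78\tau(f)=\tfrac78\tau(P).
\]
On the other hand, $PV_j(I-P)$ and $(I-P)V_jP$ have norm at most $\delta$, so
\[
 \|[P,V_j]\|_2^2=\|PV_j(I-P)\|_2^2+\|(I-P)V_jP\|_2^2
 \leqslant2\delta^2\tau(P).
\]
By (G), $\|P-f\|_2^2\leqslant\frac18\tau(P)$. The two estimates force $P=0$.
\end{proof}

\begin{proposition}\label{prop:nowhere}
If \textup{(G)} and \textup{(E)} hold and $\A$ is diffuse, then $\Red(\M)$ is
nowhere dense in $\M$.
\end{proposition}

\begin{proof}
Identify $(\A,\tau)$ with $L^\infty(\Omega,\mu)$ for a standard probability
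space. By (E) there is an ergodic measure-preserving automorphism $\sigma$ of
$\Omega$ with $U\chi_EU^*=\chi_{\sigma(E)}$ for all measurable sets $E$.

Fix $E$ with $\mu(E)>0$ and put $F=\chi_E$. Let $E_r$ be the set of points of
$E$ that first return to $E$ at time $r\geqslant1$. By Poincar\'e recurrence,
both $(E_r)_r$ and $(\sigma^r(E_r))_r$ partition $E$ up to null sets. Thus
\[
 U_F=\sum_{r\geqslant1}U^r\chi_{E_r}
\]
is a unitary in $F\M F$. It normalizes $\A F$ and implements the first return
map, which is ergodic. So (E) holds for $\A F$ and $U_F$ in $F\M F$.

For $T\in F\M F$ we have $\mathbb E_{\A F}(T)=\mathbb E_\A(T)$ and
$[T,V_jF]=[T,V_j]$. So (G) holds in $F\M F$ for $\A F$ and the unitaries
$V_jF$, with the same $\kappa$.

By Lemma \ref{lem:rigid}, the real and imaginary parts of
$V_1F,\dots,V_nF,U_F$ form a rigid subset of $F\M F$ with at most $2n+2$
elements. As $\A$ is diffuse, $\tau(F)$ can be arbitrarily small. Proposition
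\ref{prop:coupling} now applies.
\end{proof}

\section{Norm-central Pauli pairs in McDuff factors}\label{sec:glue}

In this section $\U\subseteq\M$ is a finite set of unitaries that contains $I$
and is closed under adjoints. Put
\begin{equation}\label{eq:delta}
 d=|\U|,\qquad s_j=d+2j+6,\qquad
 \delta_m=2^{-m}(s_1s_2\cdots s_{m+1})^{-1/2}.
\end{equation}
For $\eta>0$, we call a sequence $(X_m,Y_m)_{m\geqslant0}$ of Pauli pairs in
$\M$ \emph{$\eta$-admissible} if, for all $m\geqslant0$ and $U\in\U$,
\begin{gather}
 \|X_{m+1}-X_m\|\leqslant\eta,\qquad\|Y_{m+1}-Y_m\|\leqslant\eta,
 \label{eq:slow}\\
 \|[X_m,U]\|_2\leqslant\delta_m,\qquad\|[Y_m,U]\|_2\leqslant\delta_m.
 \label{eq:central}
\end{gather}
The numbers $\delta_m$ depend only on $d$. In particular, they are fixed
before any pair is chosen.

\subsection{Slowly varying central sequences}

\begin{lemma}\label{lem:slow}
If $\M$ is McDuff, then an $\eta$-admissible sequence exists for every
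$\eta>0$.
\end{lemma}

\begin{proof}
Choose an integer $r\geqslant2\pi/\eta$. Identify $\M$ with
$\M\,\overline\otimes\,\R$, and view $\R$ as an infinite tensor product of
copies of $\mathbb M_2(\mathbb C)$. Pauli pairs taken from successive tensor
factors commute with one another and form central sequences. Passing to a
subsequence, we obtain mutually commuting Pauli pairs $(x_k,y_k)$,
$k\geqslant0$, with
\[
 \|[x_k,U]\|_2,\ \|[y_k,U]\|_2\leqslant\tfrac1{64}\,\delta_{(k+1)r}
 \qquad(U\in\U).
\]

Let $\mathcal D_k\cong\mathbb M_2(\mathbb C)\otimes\mathbb M_2(\mathbb C)$ be
the algebra generated by the $k$-th and $(k+1)$-st pairs. The sixteen words
$x_k^{e_1}y_k^{e_2}x_{k+1}^{e_3}y_{k+1}^{e_4}$, with $e_i\in\{0,1\}$, form an
orthonormal basis of $\mathcal D_k$. The coefficients of a contraction in this
basis have modulus at most $1$. Since $(\delta_m)$ decreases,
\begin{equation}\label{eq:Dk}
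 \|[S,U]\|_2\leqslant\delta_{(k+1)r}
 \qquad(S\in\mathcal D_k,\ \|S\|\leqslant1,\ U\in\U).
\end{equation}

The tensor flip in $\mathcal D_k$ is a self-adjoint unitary that conjugates
$(x_k,y_k)$ to $(x_{k+1},y_{k+1})$. Write it as $e^{i\pi p_k}$, where
$p_k\in\mathcal D_k$ is a projection. For $m=kr+j$ with
$0\leqslant j\leqslant r$, define
\[
 X_m=e^{i\pi jp_k/r}x_ke^{-i\pi jp_k/r},\qquad
 Y_m=e^{i\pi jp_k/r}y_ke^{-i\pi jp_k/r}.
\]
The two definitions at a positive multiple of $r$ agree. Consecutive terms
differ in norm by at most $2\pi/r$, which gives \eqref{eq:slow}. Condition
\eqref{eq:central} follows from \eqref{eq:Dk}.
\end{proof}

\subsection{An adapted partition of the identity}

Let $(D_m)_{m\geqslant0}$ be mutually orthogonal projections with sum $I$, and
put $D_m=0$ for $m<0$. We say that an operator $S$ is \emph{local at $m$} if
\[
 SD_m=(D_{m-1}+D_m+D_{m+1})SD_m.
\]

\begin{lemma}\label{lem:partition}
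Let $(X_m,Y_m)$ be $\eta$-admissible. There are mutually orthogonal
projections $(D_m)_{m\geqslant0}$ in $\M$ with sum $I$ such that, for every
$m\geqslant0$:
\begin{enumerate}
\item every $U\in\U$ is local at $m$, and so are $X_j$ and $Y_j$ for
$j\leqslant m+1$;
\item $\|[X_m,U]D_m\|\leqslant\eta$ and $\|[Y_m,U]D_m\|\leqslant\eta$ for all
$U\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geqslant0$, let $Z_{m+1}$ be the join of the spectral projections
\[
 \chi_{(\eta,\infty)}(|[X_m,U]|),\qquad\chi_{(\eta,\infty)}(|[Y_m,U]|)
 \qquad(U\in\U).
\]
By Chebyshev's inequality and \eqref{eq:central}, we have
$\tau(Z_{m+1})\leqslant2d\,\delta_m^2/\eta^2$. Hence, by \eqref{eq:delta},
\begin{equation}\label{eq:sum}
 \sum_{n\geqslant1}s_1\cdots s_n\,\tau(Z_n)<\infty .
\end{equation}

For $m\geqslant-1$ put
$\cS_m=\U\cup\{X_j,Y_j:0\leqslant j\leqslant m+2\}$. These sets of unitaries
increase with $m$, contain $I$, are closed under adjoints, and satisfy
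$|\cS_m|\leqslant s_m$. Let $E_0=I$ and, for $m\geqslant1$,
\[
 E_m=\bigvee_{n\geqslant m}\ \bigvee_{W\in\cS_m\cS_{m+1}\cdots\cS_{n-1}}
 WZ_nW^*,
\]
where the product of sets is $\{I\}$ when $n=m$. The definition gives
\begin{equation}\label{eq:E}
 Z_m\leqslant E_m,\qquad SE_{m+1}S^*\leqslant E_m
 \qquad(m\geqslant1,\ S\in\cS_m).
\end{equation}
Taking $S=I$ shows that $(E_m)$ decreases. The trace of a join is at most the
sum of the traces, so \eqref{eq:sum} yields
\[
 \tau(E_m)\leqslant\sum_{n\geqslant m}s_1\cdots s_n\,\tau(Z_n)
 \longrightarrow0.
\]
Therefore the projections $D_m=E_m-E_{m+1}$ have sum $I$.

To prove (1), let $S\in\cS_{m-1}$. If $m\geqslant2$, then
$SD_m=E_{m-1}SD_m$ by \eqref{eq:E}. Thus $D_iSD_m=0$ for $i\leqslant m-2$.
For $m\leqslant1$ this holds trivially. Also $S^*\in\cS_{m+1}$, so
$S^*E_{m+2}=E_{m+1}S^*E_{m+2}$. Hence $D_mS^*E_{m+2}=0$, which means that
$D_iSD_m=0$ for $i\geqslant m+2$. So $S$ is local at $m$.

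Finally, $D_m$ is orthogonal to $E_{m+1}$, and hence to $Z_{m+1}$. This proves
(2).
\end{proof}

\subsection{Gluing the pairs}

\begin{proposition}\label{prop:glue}
There is an absolute constant $C$ with the following property. If
$0<\eta\leqslant\eta_0/12$ and an $\eta$-admissible sequence exists, then $\M$
contains a Pauli pair $(X',Y')$ with
\[
 \|[X',U]\|\leqslant C\eta,\qquad\|[Y',U]\|\leqslant C\eta\qquad(U\in\U).
\]
\end{proposition}

\begin{proof}
Take $(D_m)$ from Lemma \ref{lem:partition}. Let each of $V=(V_m)$ and
$W=(W_m)$ be the sequence $(X_m)$, the sequence $(Y_m)$, or a constant
sequence with value in $\U$. Since $V_m$ is local at $m$, Lemma \ref{lem:band}
shows that
\[
 \Theta(V)=\sum_{m\geqslant0}V_mD_m
\]
is an element of $\M$ of norm at most $3$. For the constant sequence with
value $U$, this element is $U$.

We claim that
\begin{equation}\label{eq:product}
 \Big\|\Theta(V)\Theta(W)-\sum_mV_mW_mD_m\Big\|\leqslant6\eta .
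\end{equation}
The sum here converges by Lemma \ref{lem:band} with $J=\{-2,\dots,2\}$,
because $W_m$ is local at $m$ and $V_m$ is local at $m-1$, $m$ and $m+1$.
Omitting terms with negative index, we have
\begin{align*}
 \Theta(V)\Theta(W)D_m&=\sum_{|i-m|\leqslant1}V_iD_iW_mD_m\\
 &=V_mW_mD_m+\sum_{i=m\pm1}(V_i-V_m)D_iW_mD_m .
\end{align*}
Fix one of the two signs. The corresponding error term has norm at most $\eta$
by \eqref{eq:slow}. Both $V_{m\pm1}$ and $V_m$ are local at $m\pm1$, so Lemma
\ref{lem:band} applies with a set $J$ of three elements. The sum of these
terms over $m$ thus has norm at most $3\eta$. Adding the two signs proves
\eqref{eq:product}.

Put $X=\sum_mX_mD_m$ and $Y=\sum_mY_mD_m$. Each $(X_m,Y_m)$ is a Pauli pair,
so \eqref{eq:product} gives
\[
 \|X^2-I\|\leqslant6\eta,\qquad\|Y^2-I\|\leqslant6\eta,\qquad
 \|XY+YX\|\leqslant12\eta .
\]
Moreover, $D_i(X^*-X)D_m=D_i(X_i-X_m)D_m$. This vanishes unless $|i-m|=1$,
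since $X_m$ is local at $m$ and the self-adjoint operator $X_i$ is local at
$i$. Hence $\|X^*-X\|\leqslant2\eta$, and likewise $\|Y^*-Y\|\leqslant2\eta$.

For $U\in\U$, two applications of \eqref{eq:product} give
\[
 \|[X,U]\|\leqslant12\eta+\Big\|\sum_m[X_m,U]D_m\Big\|\leqslant17\eta .
\]
The last inequality uses Lemma \ref{lem:partition}(2) and Lemma \ref{lem:band}
with $J=\{-2,\dots,2\}$. The same estimate holds for $Y$.

By Lemma \ref{lem:round}, there is a Pauli pair $(X',Y')$ within $12C_0\eta$
of $(X,Y)$. It satisfies the conclusion with $C=17+24C_0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:gamma}]
By Fourier transform, $\M=\mathcal L(G)$ is the crossed product
$\A\rtimes\mathbb F_3$, where $\A=L^\infty(\{0,1\}^{\mathbb Z})$ carries the
uniform product measure. Let $u_g$, $g\in\mathbb F_3$, be the canonical
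unitaries. Then $u_a$ and $u_b$ commute with $\A$, and $u_c$ implements the
Bernoulli shift. In particular, (E) holds with $U=u_c$.

We verify (G) for $u_a,u_b$ by the classical argument of Murray and von
Neumann \cite{MvN}. Let $T=\sum_gT_gu_g$ with $T_g\in\A$, and put
\[
 \rho=\max\{\|[T,u_a]\|_2,\|[T,u_b]\|_2\},\qquad
 \nu(S)=\Big(\sum_{g\in S}\|T_g\|_2^2\Big)^{1/2}
 \quad(S\subseteq\mathbb F_3).
\]
For $h\in\{a^{\pm1},b^{\pm1}\}$ we have $u_hTu_h^*=\sum_gT_gu_{hgh^{-1}}$, and
so $|\nu(hSh^{-1})-\nu(S)|\leqslant\rho$.

Now let $S$ be the set of reduced words that begin with $a$ or $a^{-1}$. Then
$S\cup a^{-1}Sa=\mathbb F_3\setminus\{e\}$, while $S$, $bSb^{-1}$ and
$b^{-1}Sb$ are disjoint subsets of $\mathbb F_3\setminus\{e\}$. Writing
$\lambda=\nu(\mathbb F_3\setminus\{e\})=\|T-\mathbb E_\A(T)\|_2$, we obtain
\[
 \sqrt3\,(\nu(S)-\rho)\leqslant\lambda\leqslant\sqrt2\,(\nu(S)+\rho).
\]
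Thus $(2^{-1/2}-3^{-1/2})\lambda\leqslant2\rho$, and (G) holds with
$\kappa=16$.

By (G) and (E), only scalars commute with $u_a$, $u_b$ and $u_c$. Hence $\M$
is a type $\mathrm{II}_1$ factor. Rokhlin's lemma gives projections $P_n\in\A$
of trace $1/2$ with $\|[P_n,u_c]\|_2\to0$. They commute with $\A$, $u_a$ and
$u_b$, so they form a central sequence. Therefore $\M$ has property $\Gamma$.
Since $\A$ is diffuse, $\Red(\M)$ is nowhere dense by Proposition
\ref{prop:nowhere}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:mcduff}]
$(1)\Rightarrow(2)$. Every element of $\M$ is a linear combination of four
unitaries, so we may assume that $\mathcal F$ is a set $\U$ as in Section
\ref{sec:glue}. Apply Lemma \ref{lem:slow} and Proposition \ref{prop:glue}
with $\eta$ small.

$(1)\Rightarrow(3)$. Let $T_0\in\M$ and $\varepsilon>0$, and put $\M_0=\M$.
Suppose that $\M_{n-1}$ is a unital McDuff subfactor and $T_{n-1}\in\M_{n-1}$.
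By the implication just proved, $\M_{n-1}$ contains a Pauli pair $(X_n,Y_n)$
whose commutators with $T_{n-1}$ have norm less than $2^{-n}\varepsilon$. Put
$\M_n=\{X_n,Y_n\}'\cap\M_{n-1}$ and
\[
 T_n=\tfrac14\big(T_{n-1}+X_nT_{n-1}X_n+Y_nT_{n-1}Y_n
 +X_nY_nT_{n-1}Y_nX_n\big).
\]
Then $T_n\in\M_n$ and $\|T_n-T_{n-1}\|<2^{-n}\varepsilon$. The factor $\M_n$
is isomorphic to a corner of $\M_{n-1}$, so it is McDuff, and the construction
continues.

The norm limit of $(T_n)$ is within $\varepsilon$ of $T_0$ and commutes with
every $X_n$ and $Y_n$. These mutually commuting Pauli pairs generate a copy of
$\R$.

$(3)\Rightarrow(1)$. The set $\Red(\M)$ is dense. By Theorem
\ref{thm:known}(b) and (c), $\M$ is generated by a single operator $T$. Choose
$T_n\to T$ such that $T_n$ commutes with a Pauli pair $(X_n,Y_n)$. The
commutators of $X_n$ and $Y_n$ with $T$ and $T^*$ tend to zero, so both
sequences are central. Since $\|[X_n,Y_n]\|_2=2$, the factor is McDuff by
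Theorem \ref{thm:known}(a).

$(2)\Rightarrow(4)$. Start with any separable $C^*$-subalgebra of $\M$. By
repeatedly adjoining countably many Pauli pairs, we enlarge it to a separable
unital $C^*$-subalgebra $\mathcal C$ for which (2) holds with $\mathcal C$ in
place of $\M$. Let $(S_j)$ be a dense sequence in $\mathcal C$.

We construct mutually commuting Pauli pairs $(X_n,Y_n)$ in $\mathcal C$ whose
commutators with $S_1,\dots,S_n$ have norm less than $1/n$. Given the first
$n-1$ pairs, choose a pair that almost commutes with them and with
$S_1,\dots,S_n$. Average it under conjugation by the finite group that the
earlier pairs generate. Then apply Lemma \ref{lem:round} in the relative
commutant of that group. If the initial tolerance is small enough, the
resulting pair is as required.

Let $\varphi_n\colon\mathbb M_{2^\infty}\to\mathcal C$ send the standard Pauli
pair of the $j$-th tensor factor to $(X_{n+j},Y_{n+j})$. These embeddings
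satisfy the hypothesis of Theorem \ref{thm:known}(d). By parts (d) and (e) of
that theorem,
$\mathcal C\cong\mathcal C\otimes\mathbb M_{2^\infty}\cong\mathcal C\otimes\Z$.

$(4)\Rightarrow(1)$. Choose a separable unital $C^*$-subalgebra $\mathcal C$
that is weakly dense in $\M$ and satisfies
$\mathcal C\cong\mathcal C\otimes\Z\cong\mathcal C\otimes\Z^{\otimes\infty}$.
The tensor factors give unital embeddings $\psi_n\colon\Z\to\mathcal C$ that
asymptotically commute with $\mathcal C$ in norm. Take $x,y\in\Z$ with
$xy\neq yx$. Then $(\psi_n(x))$ and $(\psi_n(y))$ are central sequences in
$\M$. Each $\tau\circ\psi_n$ is the unique tracial state of $\Z$, which is
faithful. So $\|[\psi_n(x),\psi_n(y)]\|_2$ is a positive constant, and $\M$ is
McDuff by Theorem \ref{thm:known}(a).
\end{proof}

\begin{remark}
The two theorems answer both particular questions in Problem H, but they do
not decide it for every individual factor. We do not know whether density of
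$\Red(\M)$, which is formally weaker than condition (3), already forces $\M$
to be McDuff. Any such implication must use the separability of the predual.
Indeed, by property $\Gamma$ and a diagonal argument, every operator in a
tracial ultrapower of $\mathcal L(G)$ is reducible.
\end{remark}

\end{document}
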